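\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}

\title[Explicit obstructions to approximation and interpolation]{Explicit obstructions to approximation \\ and interpolation by regular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14R10.  Secondary 14C22, 14M25, 32E30, 32Q56}


\keywords{Oka theory, algebraic manifold, regular map, approximation, interpolation, rational curve, toric variety}

\begin{abstract}
L\'arusson and Truong proved that the algebraic approximation, interpolation, and basic Oka properties all fail for an algebraic manifold that is compact or contains a rational curve.  We give a short proof that uses only textbook facts.  The counterexamples attached to a rational curve are given by two formulas.  No compactification theorem, resolution of singularities, or Oka principle is needed.  We also give a direct proof of their theorem that smooth nondegenerate toric varieties are locally flexible.
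\end{abstract}

\maketitle

\section{Introduction and Results}
\label{sec:intro}

\noindent
For holomorphic maps from a Stein space to an Oka manifold, problems of approximation and interpolation can be solved whenever topology allows.  (The standard reference is \cite{Forstneric2017}; for later developments, see \cite{Forstneric2023}.)  L\'arusson and Truong \cite{LT2019} asked how much of this survives for regular maps.  They found that three basic statements of the theory break down for a large class of targets, including the projective spaces.  The purpose of this note is to give an elementary proof of their result.

Throughout, an algebraic manifold is a smooth connected complex algebraic variety of positive dimension.  It need not be quasi-projective.  Subvarieties are closed and may be reducible.  The three properties of an algebraic manifold $Y$ are as follows, with $X$ ranging over all affine varieties.
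\begin{itemize}
\item  \textit{The algebraic approximation property} (aAP):  If $K\subset X$ is compact and holomorphically convex, and $f:X\to Y$ is continuous on $X$ and holomorphic near $K$, then $f$ is a uniform limit on $K$ of regular maps $X\to Y$.
\item  \textit{The algebraic interpolation property} (aIP):  If $S\subset X$ is a subvariety, then every regular map $S\to Y$ that extends continuously to $X$ also extends regularly to $X$.
\item  \textit{The algebraic basic Oka property} (aBOP):  Each homotopy class of continuous maps $X\to Y$ contains a regular map.
\end{itemize}

\begin{theorem}[{\cite[Theorem 2]{LT2019}}]   \label{t:main}
An algebraic manifold $Y$ has none of the properties aAP, aIP, and aBOP if

{\rm (a)}  there is a nonconstant regular map $g:\P_1\to Y$, or

{\rm (b)}  $Y$ is compact.
\end{theorem}

In case (a), the counterexamples can be written down.  The map
\[ (t^2,t^3)\mapsto g\big([1-t:t^2]\big), \]
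defined on the cuspidal cubic in $\C^2$, violates aIP.  The map
\[ (z,w)\mapsto g\big(\wp(\log z+i\log w)\big), \]
defined on $\C^*\times\C^*$, violates both aAP and aBOP.  Here $\wp$ is the Weierstrass function with periods $2\pi$ and $2\pi i$.

We also simplify the proof of the positive result on toric varieties in \cite{LT2019}.  A quasi-affine manifold is \textit{flexible} if each of its tangent spaces is spanned by velocity vectors of algebraic actions of $(\C,+)$.  A manifold with a Zariski-open cover by flexible quasi-affine manifolds is \textit{locally flexible}.  In \cite{LT2019}, a manifold is called \textit{algebraically Oka} if it is algebraically subelliptic, that is, if it has a finite dominating family of algebraic sprays.  A toric variety is \textit{nondegenerate} if the rays of its fan span the ambient vector space.

\begin{theorem}[{\cite[Theorem 3]{LT2019}}]   \label{t:toric}
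If a toric variety is smooth and nondegenerate, then it is locally flexible.  In particular, it is algebraically Oka.
\end{theorem}

The remaining theorem of \cite{LT2019} combines results of Gromov and Forstneri\v c into two characterisations of algebraic subellipticity.  We neither use it nor reprove it.

\begin{remark}   \label{r:comparison}
(a)  The only earlier proof of Theorem \ref{t:main} that we know is the original one, and we keep its plan.  Case (b) is reduced to case (a), and in case (a), a line bundle of positive degree on the rational curve is pulled back to a plane curve and to $\C^*\times\C^*$.  The simplification lies in the following four steps.
\begin{itemize}
\item  In \cite{LT2019}, the line bundle comes from a projective model of $Y$, built with Nagata's compactification theorem, Hironaka's resolution of singularities, and a strong form of Chow's lemma.  We take the polar divisor of one rational function on $Y$ itself.
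\item  There, aIP is refuted by finding a nontorsion line bundle on an irrational affine curve and generating it by two sections.  We need only that $(1-t)^d$ has a linear term.
\item  There, the counterexample to aBOP requires the Oka principle for line bundles, the homotopy type of a Stein curve, and the extension of holomorphic sections from a subvariety.  We use the second formula above.
\item  There, aAP is refuted by showing that it implies aBOP.  This rests on the deep theorem that the analytic approximation property implies the analytic basic Oka property.  We refute aAP directly.
\end{itemize}

(b)  The objects that we use are classical.  The existence of enough divisors on a smooth variety, projective or not, is standard; compare \cite{Borelli1963}.  So is the nontriviality of the Picard group of the cusp; compare \cite[Example II.6.11.4]{Hartshorne1977}.  The pair $1-t$, $t^2$ generates the invertible module familiar from Schanuel's example.  The map $\log z+i\log w$ from $\C^*\times\C^*$ onto an elliptic curve underlies Serre's example of an algebraic surface that is Stein but not affine \cite[Chapter VI, \S 3]{Hartshorne1970}.

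(c)  Among later related results, Bochnak and Kucharz use Chern classes on products of annuli to show that regular maps into certain Grassmannians are nullhomotopic, while holomorphic maps, obtained from Grauert's theorem, need not be \cite[Example 1.6]{BK2023}.  Du uses Deligne's weight filtration to show that $\C^n\setminus\{0\}$, $n\geq 2$, fails aBOP \cite[Theorem 1.8]{Du2026}.  Du's targets are not covered by Theorem \ref{t:main}.
\end{remark}

\begin{remark}   \label{r:toric}
L\'arusson and Truong deduce Theorem \ref{t:toric} from two substantial results: the flexibility of nondegenerate affine toric varieties \cite{AKZ2012}, and the preservation of flexibility when a subvariety of codimension at least $2$ is removed \cite{FKZ2016}.  They observe that their open sets $V$ are finite quotients of open subsets of $\C^n$, and raise the possibility of a direct proof that $V$ is flexible.  We give such a proof, for the same sets $V$.

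The actions in our proof are Demazure's root subgroups \cite{Demazure1970}, which are also the tool of \cite{AKZ2012}, written as shears in the coordinates of Cox \cite{Cox1995}.  The device of making a shear fix the set to be removed goes back to Gromov \cite{Gromov1989} and Winkelmann \cite{Winkelmann1990}.  By related means, Kutzschebauch, Leuenberger, and Liendo observed that smooth quasi-affine toric varieties are elliptic as complex manifolds \cite{KLL2015}.
\end{remark}

\section{Proofs of the theorems}
\label{sec:proofs}

\noindent
The obstruction in case (a) of Theorem \ref{t:main} comes from unique factorisation in the rings $\C[x,y]$ and $\C[z^{\pm1},w^{\pm1}]$:
\begin{equation}   \label{e:ufd}
\text{every algebraic line bundle on $\C^2$ or $\C^*\times\C^*$ is trivial.}  \tag{$*$}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
(a)  Take an affine Zariski-open set $U\subset Y$ that meets $g(\P_1)$, and a regular function $\varphi$ on $U$ such that $\varphi\circ g$ is nonconstant on $g^{-1}(U)$.  View $\varphi$ as a rational function on $Y$ and let $D$ be its polar divisor.  Since $Y$ is smooth, $D$ defines an algebraic line bundle $L$, and $\varphi$ is regular outside $D$.  The curve $g(\P_1)$ is not contained in $D$, because it meets $U$.  It does meet $D$, for otherwise $\varphi\circ g$ would be a nonconstant regular function on $\P_1$.  Hence
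\[ g^*L\cong\O(d) \quad\text{with } d\geq 1. \]

\smallskip\noindent
\textit{Failure of aIP.}  Let $S\subset\C^2$ be the curve $y^2=x^3$, parametrised bijectively by $(x,y)=(t^2,t^3)$, $t\in\C$.  The regular functions on $S$ are the polynomials in $t$ with no linear term.  Define
\[ r:S\to\P_1, \qquad r=[1-t:t^2]. \]
This map is regular: away from the origin $t=y/x$, and where $x\neq 1$ we have $r=[1-x:x+y]$.  The function $t$ is continuous on $S$, as $\lvert t\rvert^2=\lvert x\rvert$.  By Tietze's theorem it extends continuously to $\C^2$, and hence so do $r$ and $g\circ r$.

Suppose that $g\circ r$ has a regular extension to $\C^2$.  By \eqref{e:ufd}, the bundle $(g\circ r)^*L\cong r^*\O(d)$ is algebraically trivial.  Let $z_0,z_1$ be the homogeneous coordinates on $\P_1$.  In a trivialisation, the section $z_0^d$ of $\O(d)$ pulls back to a regular function on $S$ with a zero of order $d$ at $t=1$ and no other zeros.  This function must be a nonzero constant multiple of $(1-t)^d=1-dt+\cdots$, which has a linear term.  This is a contradiction.

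\smallskip\noindent
\textit{Failure of aBOP and aAP.}  Let $E=\C/2\pi(\Z+i\Z)$, with its Weierstrass function $\wp:E\to\P_1$ of degree $2$.  The holomorphic map
\[ p:\C^*\times\C^*\to E, \qquad p(z,w)=\log z+i\log w, \]
is well defined and takes the torus $K=\{\lvert z\rvert=\lvert w\rvert=1\}$ homeomorphically onto $E$.  Let $f=g\circ\wp\circ p$.  The bundle $(g\circ\wp)^*L$ on $E$ has degree $2d\neq 0$, so $f^*L$ is topologically nontrivial on $K$.  On the other hand, if $h:\C^*\times\C^*\to Y$ is regular, then $h^*L$ is trivial by \eqref{e:ufd}.  Thus $h\vert_K$ is never homotopic to $f\vert_K$, and aBOP fails.

Since $Y$ is a manifold, every continuous map $K\to Y$ close enough to $f\vert_K$ is homotopic to it.  So $f$ is not a uniform limit on $K$ of regular maps either.  Finally, $K$ is holomorphically convex in $\C^*\times\C^*$, being the set where $z^{\pm1}$ and $w^{\pm1}$ all have modulus at most $1$.  Hence aAP fails.

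\smallskip
(b)  By (a), we may assume that all regular maps $\P_1\to Y$ are constant.  As $Y$ is compact, a regular map $\C^*\to Y$ extends to $\P_1$, so it is constant.  Therefore all regular maps to $Y$ from $\C$ or from $(\C^*)^k$, $k\geq 1$, are constant.

Now any injection $\{0,1\}\to Y$ violates aIP: it extends continuously to $\C$, because $Y$ is path connected.  To violate aAP on the closed unit disc, retract $\C$ onto the closed disc of radius $2$ and embed that disc in a coordinate chart of $Y$ by a complex affine map.

As for aBOP, the top homology group of $Y$ is nonzero, so by the Hurewicz theorem there is a least $k\geq 1$ with $\pi_k(Y)\neq 0$.  Consider the composition
\[ (\C^*)^k\to (S^1)^k\to S^k\to Y \]
of the radial retraction, a map of degree $1$, and a nontrivial element of $\pi_k(Y)$.  It is nontrivial on $\pi_1$ if $k=1$, and on $H_k$ if $k\geq 2$, again by the Hurewicz theorem.  So it is not homotopic to a constant map.
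\end{proof}

\begin{remark}
(a)  In the proof, only the subvariety $S$ is singular.  To see that aIP fails even for smooth subvarieties, one can use the following explicit form of the example in \cite{LT2019}.  Take a nontorsion point $c\in E$, embed $S=E\setminus\{c\}$ in $\C^2$ by $u\mapsto(\wp(u-c),\wp'(u-c))$, and let $r=\wp\vert_S$.  As $S$ is homotopy equivalent to a wedge of two circles, $r$ is nullhomotopic, so it extends continuously to $\C^2$.  If $r^*\O(d)$ were algebraically trivial, there would be an elliptic function with divisor $2d[0]-2d[c]$.  Abel's theorem would then give $2dc=0$ in $E$, contrary to the choice of $c$.

(b)  It is noted in \cite{LT2019} that Theorem \ref{t:main} extends to a singular variety $Y$ that is a subvariety of an algebraic manifold.  Our proof gives this too.  Construct $L$ on the ambient manifold, and in case (b) take the coordinate chart in the smooth locus of $Y$.
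\end{remark}

We turn to Theorem \ref{t:toric}.  Its second assertion follows from the first, as in \cite{LT2019}, by the general fact that a locally flexible algebraic manifold is algebraically subelliptic \cite[Corollary 3.2]{KKT2018}.  For the first assertion we need only the construction of a toric variety from its fan and the orbit-cone correspondence \cite[Sections 3.1 and 3.2]{CLS2011}.

\begin{proof}[Proof of Theorem \ref{t:toric}]
Let $Y$ be a smooth nondegenerate toric variety of dimension $n$, with lattice $N$ and dual lattice $M$.  Let $\sigma$ be a cone of its fan, with primitive generators $v_1,\ldots,v_k$.  Complete them to a basis $v_1,\ldots,v_n$ of $N\otimes\mathbb R$ by primitive generators of other rays of the fan.  These rays and the faces of $\sigma$ form a subfan.  It defines a Zariski-open set $V\subset Y$ containing the affine chart of $\sigma$.  The set $V$ is also open in the affine toric variety $Z$ of the cone spanned by $v_1,\ldots,v_n$, so it is quasi-affine.  It suffices to show that $V$ is flexible.

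For $m\in M$, write $x^m=\prod_j x_j^{\langle m,v_j\rangle}$.  The exponents of these Laurent monomials form a subgroup of finite index in $\Z^n$, so the $x^m$ are precisely the Laurent monomials invariant under a certain finite subgroup $G$ of $(\C^*)^n$.  Those with no negative exponent span the coordinate ring of $Z$, so $Z=\C^n/G$.  Divide the indices into the \textit{blocks}
\[ \{1,\ldots,k\},\ \{k+1\},\ \ldots,\ \{n\}. \]
By the orbit-cone correspondence, $V=W/G$, where $W$ is the set of points of $\C^n$ whose vanishing coordinates, if any, all lie in one block.

Let $i$ be an index and $B$ be its block.  Since $Y$ is smooth, the vectors $v_j$, $j\in B$, are part of a basis of $N$.  So there is $m\in M$ with $\langle m,v_i\rangle=-1$ and $\langle m,v_j\rangle=0$ for $j\in B\setminus\{i\}$.  Add to $m$ a large multiple of an element of $M$ that vanishes on the $v_j$ with $j\in B$ and is positive on the others.  Then $\mu_i=x_ix^m$ is a monomial in which the variables outside $B$ have positive exponents and those in $B$ do not occur.  The shears
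\[ x\mapsto (x_1,\ldots,x_i+s\mu_i(x),\ldots,x_n), \qquad s\in\C, \]
form an algebraic action of $(\C,+)$ on $\C^n$.  They commute with $G$, because $x^m$ is invariant.  They fix each point outside $W$, because such a point has a vanishing coordinate outside $B$.  Hence they induce an algebraic action on $Z$ that preserves $V$.

On $(\C^*)^n$, where $G$ acts freely, the velocity fields $\mu_i\,\partial/\partial x_i$, $i=1,\ldots,n$, are linearly independent at every point.  So the spanning condition that defines flexibility holds on $(\C^*)^n/G$.  Now let $x\in W$ have its vanishing coordinates in the block $B$.  For $i\in B$, the value $\mu_i(x)$ is nonzero and does not depend on the coordinates in $B$.  Applying the shear with $s=1$ for each $i$ with $x_i=0$ therefore moves $x$ into $(\C^*)^n$.  The spanning condition is invariant under automorphisms of $V$, so it holds on all of $V$.
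\end{proof}

\end{document}
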